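# Both Orders of Phase Transition at Every Fractal Dimension between One and Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** From simulations on Sierpinski carpets, Windus and Jensen concluded that the extinction transition of their population model turns from continuous to first-order at a fractal dimension between 1.7227 and 1.8928. We prove that the fractal dimension does not determine the order. For every birth probability and every $1<d_{\rm f}<2$, we construct two self-similar lattices of dimension $d_{\rm f}$, with a first-order transition on one and a continuous transition on the other. Both are subsets of a hypercubic lattice of sufficiently high dimension, and both lie within unit distance of a plane.

---

Whether a population disappears gradually or abruptly as its death rate rises is a basic question about absorbing phase transitions [1]. When reproduction needs two individuals, mean field theory predicts a jump in the density. Fluctuations are usually expected to remove this jump in one dimension [2], although a recent preprint argues that it persists under fast hopping [3]. For the model of Windus and Jensen, simulations show a continuous transition on the line and a first-order one in the plane [4].

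Windus and Jensen interpolated between these cases with Sierpinski carpets and placed the change of order in the range $1.7227<d_{{\rm f}_{\rm c}}<1.8928$ [5]. They also asked how far their results depend on the type of fractal. Equilibrium critical behaviour is known to depend on more than $d_{\rm f}$ [6]. Out of equilibrium, inhomogeneous death rates can make the contact process survive at its critical point [7], and junctions can produce a local discontinuity [8]. Conversely, simulations indicate that disorder rounds first-order transitions [9].

Here we show rigorously that no crossover dimension exists for this model on fractal lattices in general, since both orders occur at every dimension in $(1,2)$. We borrow three ideas: stars that store activity and pass it along paths [10], the renormalization of hierarchical contact processes [11,12], and the derivation of a jump from a finite-size criterion [13]. Pair reproduction and hopping take away the duality and positive correlations available for the contact process, so we prove the required estimates directly.

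*The model:* Let $G$ be a finite subset of $\mathbb Z^D$ and put $q=2D$. Each site of $G$ holds at most one particle, and particles are updated at Poisson times. An updated particle dies with probability $p_{\rm d}$. Otherwise it picks one of its $q$ neighbouring positions and moves there if that is an empty site of $G$. If the position is occupied, then with probability $p_{\rm b}$ the particle picks one of the other $q-1$ positions and puts an offspring there, provided it is an empty site of $G$. These are the rules of [4,5]. Ref. [5] does not specify what happens to an attempt aimed at a removed site. We let it fail.

After a change of time unit, the process is driven by independent Poisson *marks*:

- deaths at each site, at rate $\mu=qp_{\rm d}/(1-p_{\rm d})$;
- jumps from each site to each neighbour, at rate 1, blocked if the target is occupied;
- births at rate $\beta=p_{\rm b}/(q-1)$ for each path $(y,x,z)$ with $y\ne z$, which fill $z$ if $x$ and $y$ are occupied.

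We identify a configuration with its set of occupied sites. Every mark preserves inclusion, so processes driven by the same marks remain ordered. Keeping some sites empty can only lower the process. Started from the full lattice, the process decreases stochastically in both $t$ and $\mu$.

For a sequence of growing lattices $C_n$, each started full, the order parameter is
$$
\rho(\mu)=\lim_{t\to\infty}\limsup_{n\to\infty}\frac{\mathbb E|\xi_t|}{|C_n|}.
$$
As the rates are bounded and local, the density at fixed $t$ is continuous in $\mu$, uniformly in $n$. Hence $\rho$ is non-increasing and upper semicontinuous, and so left-continuous. Let $\mu_{\rm c}=\sup\{\mu:\rho(\mu)>0\}$. The transition is *first-order* if $\rho(\mu_{\rm c})>0$. It is *continuous* if $\rho(\mu_{\rm c})=0$, in which case $\rho(\mu)\to0$ as $\mu\uparrow\mu_{\rm c}$.

*Methodology and results:* Fix $d_{\rm f}\in(1,2)$ and a large odd integer $l$. We build a *plain* lattice, for which $N=l^2$, and a *pendant* lattice, for which $N=l^2+1$. Put $r=N^{1/d_{\rm f}}$. Let $L_0$ be odd and let $L_k$ be an odd integer nearest to $L_0r^k$.

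A *patch* is a site in the plane of the first two axes, called its centre, together with its $q-4$ neighbours outside that plane. All other sites will lie in the plane.

The *cell* $C_k$ sits in a square of side $s_k$ and has four *arms*. An arm is a straight path of $(L_k-1)/2$ sites. It starts next to the centre of a patch, called a *port*, and ends in a *tip* at the midpoint of a side of the square. Only the tips touch the boundary of the square.

The cell $C_0$ is one patch with four arms. To form $C_{k+1}$, place $l^2$ copies of $C_k$ side by side in an $l\times l$ array.

- Facing arms join into *corridors* of length $L_k$, measured between port centres.
- The four outward arms in the middle of the sides are prolonged to become the arms of $C_{k+1}$.
- The other outward arms remain dead ends.
- For the pendant lattice only, add one more copy, the *pendant*, to the right of the top right copy. Join it to that copy by inserting $2L_k$ sites, which gives a corridor of length $3L_k$.

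Then $s_{k+1}=ls_k+L_{k+1}-L_k$. Since $r\gg l$, we have $L_k\le s_k\le2L_k$, and the pendant fits inside the new square. Since $N>r$, the ratio $|C_k|/N^k$ has a finite positive limit. Both lattices therefore have dimension $\ln N/\ln r=d_{\rm f}$. The same holds in graph distance, because the diameter of $C_k$ is of order $r^k$. Patch centres are the only sites of degree greater than two.

**Theorem.** *Let $0<p_{\rm b}\le1$ and $1<d_{\rm f}<2$. For all sufficiently large odd $l$, and then all sufficiently large $D$, one can choose $L_0$ so that $0<\mu_{\rm c}<\infty$, the transition on the plain lattice is first-order, and the transition on the pendant lattice is continuous.*

We work in the window $\mu\in I=[\mu_-,\mu_+]=[r^{-8/5},r^{-3/2}]$. Define $\gamma>0$ by $2\cosh\gamma=2+\mu$, so that $\gamma\simeq\sqrt\mu$, and set
$$
\alpha=\frac{10}{r},\qquad \epsilon=\frac{r}{10N},\qquad E_k=2\gamma L_k,\qquad T_k=e^{\alpha E_k}.
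$$
Take for $L_0$ an odd integer nearest to $q/(60\gamma(\mu_-))$. Because $1<d_{\rm f}<2$,
$$
\epsilon\to0,\qquad \epsilon/\alpha\to\infty,\qquad N/r\to\infty\qquad\text{as }l\to\infty .
$$

All estimates below hold for $l$ large and then $q$ large, uniformly in $k$ and $\mu\in I$. Constants $K$ may depend on $l$, $d_{\rm f}$ and $p_{\rm b}$, but not on $q$ or $k$. We write $L,E,T$ for $L_k,E_k,T_k$. Note that $\beta$ is as small as we please, $L\ge q$, $T$ exceeds any fixed power of $L$, and $e^{9E}\le T_{k+1}\le e^{11E}$.

A cell is *isolated* if its tips are kept empty. Any process on a lattice containing the cell dominates the isolated process there, and follows the isolated dynamics while its tips stay empty. Let $\omega$ be the isolated process on $C_k$ started full, and put
$$
\lambda_k=\mathbb P(\omega_{2T}=\emptyset).
$$
This is a continuous function of $\mu$.

The idea is as follows. Pairs cross a corridor at a rate near $e^{-E_k}$. If $\lambda_k\ll e^{-E_k}$, empty copies are refilled by their neighbours and $\lambda_{k+1}$ is roughly $(\lambda_ke^{E_k})^N$. Survival at the next level thus requires $\lambda_k\le e^{-(1+\epsilon)E_k}$. This margin keeps almost every copy in the array populated, even at the critical point. A pendant needs three times the exponent, which is not available there. We now prove this, beginning with the corridors.

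**Lemma 1.** *Let two ports be joined by a corridor of length $bL$, with $b\in\{1,3\}$. There is a time $t_0\le T$ such that, if the first holds two particles at time $0$, the second holds two at time $t_0$ with probability at least $e^{-(1+\alpha)bE}$.*

*Proof.* We may ignore births and all other particles. Put $\ell=bL$ and $g=\lfloor\ell^{2/3}\rfloor$. By prescribing $O(g)$ jumps in a time $1/q$, we bring the two particles to distances $g$ and $3g$ along the corridor with probability at least $e^{-Kg\ln\ell}$.

Next require each to survive and stay within $g/2$ of a straight trajectory of velocity $2\sinh\gamma$, until that trajectory has advanced by $\ell-4g$. The particles are then never adjacent, so they move independently. A surviving path with displacement $x$ has likelihood ratio $e^{-\gamma x}$ with respect to an immortal walk with jump rates $e^{\pm\gamma}$. By Kolmogorov's inequality, that walk meets the requirement with probability at least $1/2$.

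A final manoeuvre like the first puts both particles in the second port. The total probability is at least $\frac14e^{-bE-Kg\ln\ell}$. ∎

In the next lemma $C$ is a copy of $C_k$ inside a larger cell. Each of its arms is either a dead end or the start of an unbranched path of length at least $bL$. We may always take $b=1$, and we may take $b=3$ if $C$ is a pendant.

**Lemma 2.** *If $C$ is empty at time $0$, then for $t\ge T$, whatever the configuration outside,*
$$
\mathbb P(C\text{ is not empty at time }t)\le K\big(e^{-E/5}+te^{-(1-\alpha)bE}\big).
$$

*Proof.* Remove from $C$ the arms that are not dead ends, keeping the first site of each, and call the result $U$. Put $\gamma'=(1-\alpha)\gamma$ and $v=e^{-\gamma'bL}$. Let $w(x)=e^{-\gamma'{\rm dist}(x,U)}$ on $U$ and on the outgoing paths, up to distance $bL-1$ from the port centres. Let $w=0$ elsewhere. Define
$$
X=\sum_{x\in\xi}w(x),\qquad Y=\sum_{x,y\in\xi,\ x\ne y}w(x)w(y),
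$$
and let $\sigma$ be the first time that $U$ holds two particles.

We compute the drifts before $\sigma$. The far ends of the paths contribute at most $Kv$ to the drift of $X$ and $KvX$ to that of $Y$. Elsewhere the lattice Laplacian satisfies $\Delta w\le(1-\alpha)\mu w$. Exclusion lowers the drift of $Y$ below that for independent walkers, by a multiple of $(w(x)-w(y))^2$ for each adjacent pair. Jumps and deaths together thus give at most $-\alpha\mu X$ and $-2\alpha\mu Y$.

Before $\sigma$, the middle site $x$ of an effective birth has degree two, so it gives birth at rate at most $2\beta$. The offspring adds at most $e^{\gamma'}w(x)$ to $X$ and $2e^{\gamma'}w(x)X$ to $Y$. Since $x$ has an occupied neighbour, $X\le(1+e^{\gamma'})(X-w(x))$. Births therefore contribute at most $3\beta X$ and $12\beta Y$. As $\beta\ll\alpha\mu$, the generator $\mathcal L$ satisfies
$$
\mathcal LX\le-\tfrac12\alpha\mu X+Kv,\qquad \mathcal LY\le KvX .
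$$

Initially $X\le Ke^{-\gamma'L/2}$ and $Y\le X^2$. For a suitable constant $K'$, the drift of $Y+K'vX$ is at most $Kv^2$. Since $Y_\sigma\ge2$, optional stopping gives
$$
\mathbb P(\sigma\le t)\le K(e^{-\gamma'L}+tv^2).
$$
Also $\mathbb E[X_t;\sigma>t]\le X_0e^{-\alpha\mu t/2}+Kv$, while any particle in $C$ has weight at least $e^{-\gamma'L/2}$. Markov's inequality finishes the proof, because $\gamma'L/2\ge E/5$. ∎

The next lemma lets us treat neighbouring copies as isolated, even on the rare event that one of them dies.

**Lemma 3.** *Let $Z$ be a set of at most $L^2$ sites, all at graph distance at least $L/2-1$ from the patch centres. There is a set of configurations, called tidy, with the following properties.*

*(a) From any start, the configuration at a given time $t\ge T$ is tidy with probability at least $1-T^{-3}$.*

*(b) From a tidy start, $Z$ stays empty during $[0,2T]$ with probability at least $1-T^{-3}$.*

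*(c) Suppose that $Z$ contains the tips of a copy $C$ of $C_k$ and that $\lambda_k\ge e^{-3E}$. From a tidy start, with probability at least $\lambda_k/3$, the set $Z$ stays empty during $[0,2T]$ and $C$ is empty at time $2T$.*

*Proof.* At each site of degree at most two, split the death marks into two Poisson processes of rate $\mu/2$, and merge one of them with the outgoing jump marks. Let $\mathcal R$ record the times of the merged marks, a uniformly chosen neighbour for each, and all jump marks leaving patch centres. Given $\mathcal R$, each merged mark is independently either a death or a jump to the recorded neighbour. The jump has probability at most $4/(4+\mu)$.

A jump leaves a configuration at least as large as a death would. So, given $\mathcal R$, all our processes increase with the jump indicators and birth marks, and decrease with the remaining death marks. These variables are independent. By Harris's inequality [14], decreasing events are positively correlated given $\mathcal R$.

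Let $w(x)=e^{-\mu\,{\rm dist}(x,Z)/8}$ within distance $L/3$ of $Z$, and $w=0$ elsewhere. Put $X=\sum_{x\in\xi}w(x)$. At most $2L^2$ sites border the support of $w$. A particle entering from one of them has weight at most $v=e^{-\mu L/25}$. Since $r\sqrt\mu\ge r^{1/5}$ is large, $v\le T^{-10}$.

A merged mark inside the support does not increase $X$ in conditional mean, because $4e^{\mu/8}\le4+\mu$. Births from the support and the remaining deaths give a drift of at most $-\mu X/4$. Let $M_t$ count the merged marks at bordering sites up to time $t$. Then
$$
X_t-v(M_t+2L^2t)
$$
is a supermartingale given $\mathcal R$. Averaging also gives $\frac{d}{dt}\mathbb EX_t\le-\frac{\mu}{4}\mathbb EX_t+8L^2v$.

Call a configuration tidy if $X\le T^{-4}$. Since $X_0\le L^3$, we have $\mathbb EX_t\le T^{-8}$ for $t\ge T$, which proves (a).

The event $M_{2T}>T^2$ has probability at most $e^{-T}$. Off this event, from a tidy start, $X$ reaches $1$ by time $2T$ with conditional probability at most $2T^{-4}$. This proves (b).

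The events that $Z$ stays empty and that the isolated process on $C$, started full, dies by time $2T$ are both decreasing. Their intersection therefore has probability at least $\frac12(\lambda_k-e^{-T})\ge\lambda_k/3$. On it, $C$ is empty at time $2T$. This proves (c). ∎

We can now give a finite-size criterion for extinction.

**Lemma 4.** *(a) In the setting of Lemma 2, suppose that $\lambda_k\ge e^{-(b-1/2)E}$. From any start, $C$ is empty at a given time $t\ge e^{bE}$ with probability at least $1-T^{-3}$.*

*(b) If $\lambda_k\ge e^{-(1+2\epsilon)E_k}$ for some $k$, then $\rho=0$.*

*Proof.* (a) Apply Lemma 3 with $Z$ the tips of $C$. In any interval of length $3T$, the cell is emptied with probability at least $\lambda_k/4$, whatever the past. Put $t_1=e^{(b-1/4)E}$. The cell is then emptied during $[t-t_1,t-T]$, except with probability $\exp(-e^{E/4}/(16T))$. By Lemma 2, applied from the first such time, it is non-empty at time $t$ with probability at most $Ke^{-E/5}\le T^{-3}$.

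(b) Consider the isolated cell $C_{k+1}$. Let $Z$ consist of the tips of its $N$ copies of $C_k$ and all sites outside these copies. We empty the copies one at a time.

Suppose a family $S$ of copies is empty at time $0$, and let $C$ be another copy. Say that *success* occurs when $S$, $C$ and $Z$ are simultaneously empty. Put $W=\lfloor e^{(1-3\alpha)E}\rfloor$. By Lemmas 2 and 3(a), at each time $2nT$ with $1\le n\le W$, with probability at least $1/2$ the configuration is tidy and $S$ is empty. From such a configuration, Lemma 3(c) gives success within time $2T$ with probability at least $\lambda_k/3$. Indeed, $S$ stays empty while $Z$ does.

The probability $P$ of success by time $2(W+1)T$ thus satisfies $P\ge W(\frac12-P)\lambda_k/3$. Hence
$$
P\ge\min(1/4,\,W\lambda_k/12)\ge e^{-3\epsilon E}.
$$
After $N$ successes the whole cell is empty, and less than $2T_{k+1}$ has elapsed. So
$$
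\lambda_{k+1}\ge e^{-3N\epsilon E}=e^{-3rE/10}\ge e^{-E_{k+1}/2}.
$$

By induction $\lambda_j\ge e^{-E_j/2}$ for all $j>k$. By (a), every copy of $C_j$ is empty at late times with probability at least $1-T_j^{-3}$. The fraction of sites of $C_n$ outside these copies tends to zero as $j\to\infty$, uniformly in $n>j$. Thus $\rho=0$. ∎

For survival we must also show that a cell ignited by two particles behaves like one started full. Suppose that some patches of $C_k$, including the ports, have been declared *active*. Let $\xi$ be an isolated process on $C_k$ driven by the same marks as $\omega$. We call level $k$ *regular* if the following hold.

- **(R1)** For every $\xi_0$, $\ \mathbb P(\xi_T\ne\emptyset,\ \xi_T\ne\omega_T)\le e^{-6E}$.
- **(R2)** If $\xi_0$ has two particles in one port, $\mathbb P(\xi_T=\omega_T)\ge1/T$.
- **(R3)** Each active patch holds at least two particles of $\omega_{2T}$ with probability at least $\frac12+2^{-k-2}$.

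**Lemma 5.** *Level $0$, with its patch active, is regular for all $\mu\in I$. Moreover $\lambda_0\le e^{-5E_0}$ at $\mu_-$, and $\lambda_0\ge e^{-E_0}$ at $\mu_+$.*

*Proof.* Our choice of $L_0$ gives $E_0\simeq q/30$ at $\mu_-$ and $E_0\ge r^{1/20}q/40$ at $\mu_+$. Throughout $I$ we have $q/(4r)\le\ln T_0\le q/100$.

Let $n$ be the number of particles in the patch and $m=q-3-n$ the number of vacancies. If the centre is occupied, births within the patch occur at rate $B=\beta(n-1)m$, and the central particle jumps within the patch at rate $m$. If the centre is empty, it is refilled from within the patch at rate $n$.

*Lifetime.* Put $F=2^{-n}(1+\frac{p_{\rm b}}{20}\mathbf 1_{\{\text{centre empty}\}})$. For $q/3\le n\le2q/3$ we have $B\ge p_{\rm b}q/5$, while particles are lost at rate at most $\mu q+4$. Checking the two states of the centre gives
$$
\mathcal LF\le2^{-n}\big[-p_{\rm b}q/60+3(\mu q+4)\big]\le0 .
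$$
For $n>2q/3$ we have $\mathcal LF\le Kq\,2^{-2q/3}$. Starting full, $n$ therefore falls below $q/3$ by time $2T_0$ with probability at most $KqT_02^{-q/3}\le e^{-q/5}$. This proves (R3) and the bound at $\mu_-$.

*Coupling.* Call a mark a *link* if it involves both the patch and an arm. Links have total rate between 8 and 24. In their absence, the mean number of particles in the arms decays at rate at least $\mu-2\beta$. So, with probability at least $q^{-K}$, no link occurs for a time $K\ln q$ and the arms of $\omega$ are empty at the end of it. At a further cost $q^{-K}$, the patch of $\xi$ is then empty if it began with at most one particle, and has at least two particles otherwise.

In the second case we ask that the patch fill up before the next link or death. With $n$ particles present these occur at rate at most $h=\mu n+24$. Solving the two-state chain for the centre shows that a birth comes first with probability at least
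$$
\Big[1+\frac{h(n+m+B+h)}{nB}\Big]^{-1}\ge\Big[1+\frac{6\mu q^2}{p_{\rm b}nm}+\frac{144q^2}{p_{\rm b}n^2m}\Big]^{-1}.
$$
Use $\ln(1+x+y)\le2x^{9/10}+3y^{1/3}$ and sum over $n$. The patch fills with probability at least $\exp(-cq\mu^{9/10}-Kq^{2/3})$, where $c$ depends only on $p_{\rm b}$. Since $\mu^{9/10}\le r^{-27/20}$, this exceeds $T_0^{-1/4}$. At that moment $\xi=\omega$.

A link-free period longer than $q^2$ has probability at most $e^{-8q^2}$. Hence, within time $2q^2$ and with probability at least $T_0^{-1/2}$, the process $\xi$ dies in the first case and joins $\omega$ in the second. This gives (R2). Repeating the attempt $\lfloor T_0/(2q^2)\rfloor$ times gives (R1).

*The bound at $\mu_+$.* Empty the arms as above, and then remove the particles of the patch by successive deaths. Each death precedes the next birth or link with probability at least $\mu n/(\mu n+n+24)\ge\mu/26$. Thus $\lambda_0\ge q^{-K}(\mu/26)^q-e^{-8q^2}\ge e^{-2q\ln r}\ge e^{-E_0}$. ∎

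The renormalization step comes next. We *switch off* a pendant by keeping it and its inserted sites empty.

**Lemma 6.** *Let level $k$ be regular and $\lambda_k\le e^{-aE}$, where $1+\epsilon\le a\le5$. Suppose that in $C_{k+1}$ one of the following holds:*

*(i) the pendant is absent or switched off;*

*(ii) the pendant is present and $a=5$;*

*(iii) the pendant is present and $\lambda_k\ge e^{-5E/2}$.*

*Declare the copies in the array active, and the pendant too in case (ii). Then level $k+1$ is regular, its active patches being those of the active copies. In cases (i) and (ii), the cell $C_k$ may itself contain switched-off pendants, and $a\ge2$ implies $\lambda_{k+1}\le e^{-5E_{k+1}}$.*

*Proof.* Put $T'=T_{k+1}$. Let $b=3$ in case (ii) and $b=1$ otherwise. Let $\xi$ be an isolated process on $C_{k+1}$, and let $\zeta$ be the one started full. Write $\omega^{i,n}$ for the isolated process on copy $i$ started full at time $nT$. All use the same marks.

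*Lit copies.* An active copy $i$ is *lit* at step $n$ if $\xi_{nT}\supset\omega^{i,n-1}_{nT}$. It *fails* at step $n$ if $\omega^{i,n-1}_{(n+1)T}$ is empty or differs from $\omega^{i,n}_{(n+1)T}$. By (R1), failure has probability at most $2e^{-aE}$. A lit copy that does not fail is lit and non-empty at the next step.

Let $i,i'$ be active copies joined by a corridor. Start the isolated process on $C_{k+1}$ at time $nT$ from $\omega^{i,n-1}_{nT}$. Let $F_n$ be the event that it contains $\omega^{i',n+1}_{(n+2)T}$ at time $(n+2)T$. On $F_n$, if $i$ is lit at step $n$, then $i'$ is lit at step $n+2$. Apply (R3) at time $(n+1)T-t_0$, then Lemma 1, then (R2). This gives
$$
\mathbb P(F_n)\ge\tfrac12e^{-(1+\alpha)bE}T^{-1}\ge\tfrac12e^{-(b+4\alpha)E}.
$$
The events $F_n,F_{n+3},\dots$ are independent.

*Blocks.* From a given step $n_*$ on, group the steps into blocks of $W=\lceil e^{(b+5\alpha)E}\rceil$ steps, and consider at most $3T'$ blocks. Except with probability $12NT'e^{-T/8}$, every block contains a completed event $F_n$ for every such ordered pair $(i,i')$. We assume this below.

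A copy is *bad* in a block if it fails at some step of that block. This has probability at most
$$
p=2We^{-aE}\le e^{-(a-b)E/2}\le e^{-\epsilon E/2}\le T^{-12}.
$$
These events are independent for different copies and for non-adjacent blocks.

Let $z_j$ be the number of bad copies in block $j$, and let $u_j$ be the number of unlit active copies at its start. A lit copy that is not bad lights all its neighbours that are not bad. The active copies form a connected graph. So, as long as some lit copy is not bad,
$$
u_{j+1}\le(u_j-1)_++2z_j .
$$

Define $Q_0=0$ and $Q_{j+1}=(Q_j-1)_++2z_j$. Suppose $Q_j\ge m\ge1$ and $Q$ last vanished $t$ blocks earlier. These $t$ blocks contain at least $(m+t-1)/2$ bad pairs of a copy and a block. At least half of those pairs have blocks of the same parity, and so are independent. Therefore
$$
\mathbb P(Q_j\ge m)\le\sum_{t\ge1}2^{Nt}p^{(m+t-1)/4}\le2^{N+1}p^{m/4}.\tag{1}
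$$

If all active copies are lit at step $n_*$, then $u_j\le Q_j$ and $\xi$ is non-empty for as long as $Q<N-2$. The probability that this breaks down within our blocks is at most
$$
3T'\,2^{N+1}p^{(N-2)/4}+12NT'e^{-T/8}.\tag{2}
$$
Since $p\le e^{-\epsilon E/2}$, the bound (2) is at most $e^{-rE/200}$. If $a-b\ge1$, then $p\le e^{-E/2}$, and (2) is at most $e^{-5E_{k+1}}$ because $N\gg r$. In $\zeta$ all active copies are lit at step 1, so this proves the claimed bound on $\lambda_{k+1}$.

If only one copy is lit at step $n_*$, then all active copies are lit $N$ blocks later, unless one of these blocks has a bad copy. That has probability at most $N^2p$. Together with (1) and (2), this gives the following statement.

(∗) *Fix $n_*$ and $N\le j\le3T'$. Outside an event of probability $T^{-2}$, if some active copy is lit at step $n_*$, then all are lit at step $n_*+jW$.*

*Calm steps.* Let $Z$ be as in the proof of Lemma 4(b). Call step $n$ *calm* if $\zeta$ leaves $Z$ empty during $[(n-1)T,nT]$ and, in case (iii), leaves the pendant empty at time $nT$. By Lemmas 3 and 4(a), a step $n\ge n_0=\lceil e^{3E}\rceil$ is calm with probability at least $1-T^{-2}$.

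During a calm step, both $\xi$ and $\zeta$ follow the isolated dynamics in each copy. If, in addition, all active copies are lit at step $n$, then
$$
\zeta_{nT}\subset\bigcup_{i\text{ active}}\omega^{i,n-1}_{nT}\subset\xi_{nT},\qquad\text{so that}\quad\xi_{nT}=\zeta_{nT}.\tag{3}
$$

*Proof of (R1).* Outside an event of probability $T^{-2}+Ne^{-6E}$, step $n_0$ is calm and, by (R1) at level $k$, every active copy is either empty or lit. If all are empty, then $\xi$ is empty. Otherwise (∗) and (3) give $\xi=\zeta$ at step $n_0+NW$, outside an event of probability $2T^{-2}$.

So, from any start, $\xi$ dies or joins $\zeta$ within time $e^{4E}$ with probability at least $1/2$. We can repeat this at least $e^{5E}$ times before $T'$, restarting $\zeta$ full each time. Joining a restarted process implies joining the original one, which lies between the two. This proves (R1).

*Proof of (R2).* By (R2) at level $k$, the copy containing the given port is lit at step 1 with probability at least $1/T$. Apply (∗) and (3) with the least $j\ge N$ for which $1+jW\ge n_0$. Then $\xi$ joins $\zeta$ before $T'$ with probability at least $T^{-1}-2T^{-2}\ge1/T'$.

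*Proof of (R3).* Apply (∗) to $\zeta$ with $n_*=1$ and $j\ge N$ such that $(1+jW)T\ge2T'$. At that time each active patch holds two particles with probability at least $\frac12+2^{-k-2}-T^{-2}\ge\frac12+2^{-k-3}$. By monotonicity in time, the same holds at $2T'$.

Keeping extra sites empty affects neither Lemma 3(a,b) nor the use of Lemma 1 between active copies. So switched-off pendants inside $C_k$ are harmless in cases (i) and (ii). ∎

*Proof of the theorem.* Suppose that all levels are regular and that a fraction at least $f>0$ of the patches is active at every level. Since $T_n\to\infty$, (R3) and monotonicity in time give
$$
\rho\ge f\lim_{n\to\infty}N^n/|C_n|>0.\tag{4}
$$
At $\mu_-$, Lemmas 5 and 6 give regularity and $\lambda_k\le e^{-5E_k}$ at every level, with all patches active. So $\rho(\mu_-)>0$. At $\mu_+$, Lemmas 5 and 4(b) give $\rho=0$. Thus $\mu_{\rm c}\in I$ on both lattices.

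*The plain lattice.* Consider the closed set
$$
J=\{\mu\in I:\ \lambda_k\le e^{-(1+2\epsilon)E_k}\text{ for all }k\}.
$$
On $J$, Lemma 5 and Lemma 6(i) make every level regular, so $\rho>0$ by (4). On $I\setminus J$, Lemma 4(b) gives $\rho=0$. Hence $\mu_{\rm c}=\max J$ and $\rho(\mu_{\rm c})>0$. The transition is first-order.

*The pendant lattice.* We first show that $\rho=0$ if $\lambda_j\ge e^{-2E_j}$ for all $j$. By Lemma 4(a) with $b=3$, every pendant copy of $C_j$ is then empty at late times with probability at least $1-T_j^{-3}$. For $n\ge2k$, all but a fraction $(1-1/N)^k$ of the copies of $C_k$ in $C_n$ lie in a pendant copy of some $C_j$ with $k\le j<2k$. Thus
$$
\rho\le T_k^{-3}+(1-1/N)^k+o(1)\qquad\text{as }k\to\infty,
$$
and $\rho=0$.

Now suppose that $\rho(\mu_{\rm c})>0$, so that $\mu_{\rm c}<\mu_+$. At $\mu_{\rm c}$ there is then a first level $k$ with $\lambda_k<e^{-2E_k}$. By Lemma 4(b), the lower levels satisfy $e^{-2E_j}\le\lambda_j<e^{-(1+2\epsilon)E_j}$. These are finitely many continuous functions of $\mu$. So for some $\mu'\in(\mu_{\rm c},\mu_+)$,
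$$
e^{-5E_j/2}\le\lambda_j\le e^{-(1+\epsilon)E_j}\quad(j<k),\qquad\lambda_k\le e^{-2E_k}.
$$

At $\mu'$, Lemma 5 and Lemma 6(iii) show that level $k$ is regular. Switch off the pendant in every copy of $C_{k+1}$, which can only lower the density. By Lemma 6(i), the modified level $k+1$ is regular and has $\lambda_{k+1}\le e^{-5E_{k+1}}$. Lemma 6(ii) then applies at every higher level, and a fraction $(1-1/N)^{k+1}$ of the patches remains active. By (4), $\rho(\mu')>0$, contradicting the definition of $\mu_{\rm c}$. Hence $\rho(\mu_{\rm c})=0$, and the transition is continuous. ∎

Table I sets these results beside the earlier ones.

| Lattice | $d_{\rm f}$ | Order of transition | Basis |
|---|---|---|---|
| $SC(9^2,32)$, $SC(5^2,16)$ | 1.5573, 1.7227 | continuous | simulation [5] |
| $SC(3^2,8)$ | 1.8928 | first-order | simulation [5] |
| Plain lattice | any value in $(1,2)$ | first-order | proved here |
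| Pendant lattice | any value in $(1,2)$ | continuous | proved here |

TABLE I. Order of the extinction transition on fractal lattices.

*Remarks:* First-order transitions occur at dimensions arbitrarily close to one, and continuous transitions at dimensions arbitrarily close to two. This holds for every $p_{\rm b}$, including the value $1/2$ used in [4]. The interval reported in [5] can therefore describe at most a particular family of lattices. One extra cell in the generator is enough to change the order.

The jump on the plain lattice also has a different origin from the mean field jump. It arises because surviving at the next scale requires more stability than staying populated at the present one.

Our result has two limits. It does not decide the order on the Sierpinski carpets themselves, which are infinitely ramified, so it does not contradict the simulations of [5]. It also needs a large coordination number, together with our rule for removed sites, to make patches long-lived while births in corridors are negligible. Whether both orders occur at every fractal dimension among subsets of $\mathbb Z^2$ remains open.
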